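\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cross}{\rtimes_{\mathrm r}}

\title[The ideal intersection property for partial actions]{Injective envelopes and the ideal intersection property for partial actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennedy, Kroell and Sehnem proved that the ideal intersection properties of a partial $\Cs$-dynamical system, of its injective envelope, and of all systems in between are equivalent. We give a short proof of this theorem. The key step turns an arbitrary pseudo-expectation with values in the ordinary injective envelope $I(A)$ into a conditional expectation onto the equivariant injective envelope $I_G(A)$, while keeping track of ideals. It yields both directions of the theorem, and it treats unital and non-unital partial actions alike. We also deduce the existence and uniqueness of $I_G(A)$ directly from Hamana's theorem for global actions.
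\end{abstract}

\maketitle

\section{Introduction}

Many $\Cs$-algebras are built from symmetries that are only locally defined. A partial action $\alpha$ of a discrete group $G$ on a $\Cs$-algebra $A$ records such symmetries as ${}^*$-isomorphisms $\alpha_g\colon A_{g^{-1}}\to A_g$ between ideals, which compose according to the group law wherever this makes sense. The notion goes back to Exel \cite{Exe94} for the integers and to McClanahan \cite{McC95} for general discrete groups. A basic question about the reduced crossed product $A\cross G$ is whether each of its nonzero ideals contains a nonzero element of $A$. When this is so, $(A,G,\alpha)$ is said to have the \emph{ideal intersection property}.

For global actions, much of the progress on this question rests on Hamana's injective envelopes $I(A)$ and $I_G(A)$ \cite{Ham79,Ham85}, beginning with the work of Kalantar and Kennedy on $\Cs$-simplicity \cite{KK17}; see also \cite{BKKO17,Kaw17,KS19}. Generalizing a result of Kawabe \cite{Kaw17} for commutative algebras, Bryder showed that the ideal intersection property passes in both directions between a unital $G$-$\Cs$-algebra $A$ and $I_G(A)$ \cite[Theorem~3.2]{Bry22}.

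Kennedy, Kroell and Sehnem \cite{KKS26}, building on the thesis \cite{Kro25}, carried this theory over to partial actions. In this paper we give short proofs of two of their theorems. The first, \cite[Theorem~3.20]{KKS26}, provides the envelope. The category in which it is formed is recalled in Section~\ref{sec:envelopes}.

\begin{introthm}[Theorem~\ref{thm:existence}]\label{intro:existence}
Every unital partial $\Cs$-dynamical system has an injective envelope in the category of generalized unital partial $\Cs$-dynamical systems. The envelope is again a unital partial $\Cs$-dynamical system, and any two envelopes are related by exactly one $G$-isomorphism compatible with the embeddings.
\end{introthm}

An arbitrary partial action $\alpha$ extends to a unital partial action on $I(A)$, whose injective envelope is denoted by $(I_G(A),G,I_G(\alpha))$. Our main concern is the following result, \cite[Theorem~5.10]{KKS26}.

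\begin{introthm}[Theorem~\ref{thm:main}]\label{intro:main}
For any partial $\Cs$-dynamical system $(A,G,\alpha)$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the ideal intersection property holds for $(A,G,\alpha)$;
\item it holds for each partial $\Cs$-dynamical system $(B,G,\beta)$ such that
\[(A,G,\alpha)\subseteq(B,G,\beta)\subseteq(I_G(A),G,I_G(\alpha));\]
\item it holds for $(I_G(A),G,I_G(\alpha))$.
\end{enumerate}
\end{introthm}

The hard direction is (3)$\Rightarrow$(1). The obstacle identified in \cite{KKS26} is that a completely positive extension of a representation of $A\cross G$ is not known to send the units of the ideals $I(A_g)$ to projections, so equivariant injectivity cannot be applied to it. The proof there settles unital partial actions first and then passes to the $\Cs$-algebra generated by the orbits of $A$ in $I(A)$. Its central step, \cite[Proposition~5.6]{KKS26}, corrects the extension to a ${}^*$-homomorphism by working in a bidual and inducting on the length of words. A second route, outlined in \cite[Remark~5.11]{KKS26}, avoids the induction but still uses biduals and a co-universal property of the orbit algebra.

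We avoid the obstacle by not extending representations at all. Instead we start from a completely positive contraction $\phi\colon I_G(A)\cross G\to I(A)$ that fixes $A$ and kills the given ideal. No equivariance is required, so ordinary injectivity supplies $\phi$, and ordinary rigidity forces it to fix the units in question. Writing $\nu_t$ for the canonical partial isometries, we then consider the map
\[
x\longmapsto\bigl(\phi(\nu_tx\nu_t^*)\bigr)_{t\in G}.
\]
It is automatically equivariant on $I_G(A)$, so it has a left inverse there. This produces a conditional expectation onto $I_G(A)$ that still kills the ideal. Theorem~\ref{intro:main} follows from two choices of $\phi$, with no reduction to the unital case and no use of orbit algebras or biduals.

The individual ingredients have precedents. Maps such as $\phi$ are pseudo-expectations in the sense of Pitts \cite{Pit17}. The device of choosing one that kills an ideal appears in \cite[Theorem~3.5]{PZ15}, and equivariantly in \cite[Theorem~6.6]{KS19}. The displayed formula comes from \cite[Lemma~2.2]{Ham85}, and its partial version from \cite[Proposition~3.13]{KKS26}. Testing an identity in $I(A)$ against the ideals $A_g$ is done in \cite[Propositions~5.3 and~5.20]{KKS26}, and our proof of (1)$\Rightarrow$(2) is close to the proof of (1)$\Rightarrow$(3) in that paper. Our construction of $I_G(A)$ as a corner of a global envelope is suggested by \cite[Theorem~4.2]{KKS26}, where such a description is derived after existence is known. What we add is the combination of these ideas in Proposition~\ref{prop:key}. No result of \cite{KKS26} or \cite{Bry22} is assumed.

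Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:envelopes} sets up the category and proves Theorem~\ref{intro:existence}. Section~\ref{sec:iip} contains the proof of Theorem~\ref{intro:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Injective envelopes of \texorpdfstring{$\Cs$}{C*}-algebras}

We abbreviate unital and contractive completely positive to ucp and ccp. If a ccp map $\phi$ is multiplicative on a $\Cs$-subalgebra $N$, then $\phi(xy)=\phi(x)\phi(y)$ and $\phi(yx)=\phi(y)\phi(x)$ for $x\in N$ and all $y$ \cite[Proposition~1.5.7]{BO08}. In particular, conditional expectations are bimodule maps. A unital $\Cs$-algebra is \emph{injective} if ucp maps into it extend along unital complete isometries. By adjoining units \cite[Proposition~2.2.1]{BO08}, ccp maps into it then extend from any $\Cs$-subalgebra to ccp maps on the ambient $\Cs$-algebra.

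We use three results of Hamana.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Every $\Cs$-algebra $A$ is a $\Cs$-subalgebra of an injective $\Cs$-algebra $I(A)$ which is \emph{rigid}: the only ucp map $I(A)\to I(A)$ fixing $A$ pointwise is the identity. A ${}^*$-isomorphism $A\to B$ extends uniquely to a ${}^*$-isomorphism $I(A)\to I(B)$ \cite{Ham79}.
\item If $J$ is an ideal of $A$, the supremum in $I(A)$ of an increasing approximate identity for $J$ is a central projection $p_J$, and $J\subseteq p_JI(A)$ is a copy of $J\subseteq I(J)$. Moreover $p_A=1$. See \cite[Section~6]{Ham82a} and \cite[Section~1]{Ham82b}.
\item In the category of operator systems with a global action of a discrete group $G$ and equivariant ucp maps, every object $V$ embeds in an injective object $I_G(V)$ whose only endomorphism fixing $V$ pointwise is the identity. If $C$ is an injective $\Cs$-algebra, then $\ell^\infty(G,C)$ with the translation action is injective in this category \cite[Section~2]{Ham85}.
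\end{enumerate}

\begin{lem}\label{lem:basic}
Let $J$ and $K$ be ideals of $A$.
\begin{enumerate}
\item For $y\in I(A)$ we have $Jy=0$ if and only if $p_Jy=0$, and likewise on the right. Moreover $p_{J\cap K}=p_Jp_K$.
\item Let $S$ be a $\Cs$-algebra containing $I(A)$ unitally. Every ccp map $\phi\colon S\to I(A)$ with $\phi|_A=\id_A$ is a conditional expectation onto $I(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $Jy=0$ and $\|y\|\le1$, and let $(u_\mu)$ be an increasing approximate identity for $J$. The positive contraction $z=p_Jyy^*$ is orthogonal to each $u_\mu$, so $u_\mu\le p_J-z$. Taking the supremum gives $z=0$, that is, $p_Jy=0$. The converse is clear, and taking adjoints gives the right-handed version. Applying this twice shows that $JKy=0$ if and only if $p_Jp_Ky=0$. Since $JK$ spans a dense subspace of $J\cap K$, we get $p_{J\cap K}=p_Jp_K$.

(ii) For $a\in A$ we have $a\phi(1)=\phi(a)=a$, so $\phi(1)=1$ by (i). Rigidity now shows that $\phi$ is the identity on $I(A)$.
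\end{proof}

\subsection{Partial actions}

From now on $G$ is a discrete group with identity $e$. Our reference for partial actions and their crossed products is \cite{Exe17}.

\begin{defi}\label{def:partial}
A \emph{partial $\Cs$-dynamical system} $(A,G,\alpha)$ consists of a $\Cs$-algebra $A$, ideals $A_g$ and ${}^*$-isomorphisms $\alpha_g\colon A_{g^{-1}}\to A_g$ such that, for all $g,h\in G$,
\begin{enumerate}
\item $A_e=A$ and $\alpha_e=\id_A$;
\item $\alpha_g(A_{g^{-1}}\cap A_h)=A_g\cap A_{gh}$;
\item $\alpha_g\circ\alpha_h=\alpha_{gh}$ on $A_{h^{-1}}\cap A_{(gh)^{-1}}$.
\end{enumerate}
It is \emph{unital} if every $A_g$ has a unit. We write $(A,G,\alpha)\subseteq(B,G,\beta)$ if $A$ is a $\Cs$-subalgebra of $B$ and, for all $g$, we have $A_g\subseteq B_g$ and $\beta_g$ extends $\alpha_g$.
\end{defi}

For example, let $\tau$ be a global action on a unital $\Cs$-algebra $W$ and let $q\in W$ be a central projection. Then $\tau$ \emph{restricts} to a unital partial action on $qW$, with ideals $q\tau_g(q)W$.

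The next statement is \cite[Proposition~2.6]{KKS26}; we include its proof.

\begin{prop}\label{prop:extension}
Let $(A,G,\alpha)$ be a partial $\Cs$-dynamical system and put $p_g=p_{A_g}$. The extensions $I(\alpha)_g\colon p_{g^{-1}}I(A)\to p_gI(A)$ of the maps $\alpha_g$ form a unital partial action on $I(A)$.
\end{prop}

\begin{proof}
The extensions exist by (H1) and (H2), and axiom (i) is clear. The map $I(\alpha)_g$ carries the annihilator of $A_{g^{-1}}\cap A_h$ in its domain onto the annihilator of $A_g\cap A_{gh}$ in its range. By Lemma~\ref{lem:basic}(i) this means that $I(\alpha)_g(p_{g^{-1}}p_h)=p_gp_{gh}$, which is axiom (ii). Hence $I(\alpha)_g\circ I(\alpha)_h$ and $I(\alpha)_{gh}$ both restrict to ${}^*$-isomorphisms from $I(A_{h^{-1}}\cap A_{(gh)^{-1}})$ onto $I(A_g\cap A_{gh})$. They agree on $A_{h^{-1}}\cap A_{(gh)^{-1}}$, so they coincide by (H1).
\end{proof}

\subsection{Reduced crossed products}

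The algebra $A\cross G$ is the closed span of elements $a\nu_g$ with $g\in G$ and $a\in A_g$. It contains $A=A\nu_e$, and it has a faithful conditional expectation $E_A$ onto $A$ that kills $a\nu_g$ for $g\ne e$. An inclusion $(A,G,\alpha)\subseteq(B,G,\beta)$ induces an inclusion $A\cross G\subseteq B\cross G$, given by $a\nu_g\mapsto a\nu_g$ \cite[Chapters~17 and~21]{Exe17}.

If $\alpha$ is unital and $p_g$ is the unit of $A_g$, then $\nu_g=p_g\nu_g$ is itself an element of $A\cross G$, and
\begin{equation}\label{eq:nu}
\nu_e=1,\qquad \nu_g^*=\nu_{g^{-1}},\qquad \nu_g\nu_h=p_g\nu_{gh},\qquad \nu_ga\nu_g^*=\alpha_g(p_{g^{-1}}a)\quad(a\in A).
\end{equation}

\section{Injective envelopes for partial \texorpdfstring{$\Cs$}{C*}-dynamical systems}\label{sec:envelopes}

\subsection{The category}

The following definitions are those of \cite[Section~3]{KKS26}.

\begin{defi}
A \emph{generalized unital partial $\Cs$-dynamical system} $(S,G,\sigma)$ consists of a unital $\Cs$-algebra $S$, commuting projections $p_g\in S$, and ${}^*$-isomorphisms $\sigma_g\colon S_{g^{-1}}\to S_g$ between the corners $S_g=p_gSp_g$, subject to axioms (i)--(iii) of Definition~\ref{def:partial}. We use the letter $p_g$ in every such system.

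A \emph{$G$-morphism} between two such systems is a ucp map that sends $p_g$ to $p_g$ and intertwines the partial isomorphisms. It is a \emph{$G$-embedding} if it is completely isometric, and a \emph{$G$-isomorphism} if it is also onto.

A system is \emph{$G$-injective} if $G$-morphisms into it extend along $G$-embeddings. A $G$-embedding $\kappa\colon S\to T$ is \emph{$G$-essential} if a $G$-morphism $\psi$ on $T$ is a $G$-embedding whenever $\psi\circ\kappa$ is one. If in addition $T$ is $G$-injective, then $(T,\kappa)$ is an \emph{injective envelope} of $S$.
\end{defi}

It is convenient to replace $\sigma_g$ by the everywhere defined ccp map
\[
g\cdot x:=\sigma_g(p_{g^{-1}}xp_{g^{-1}})\qquad(x\in S).
\]
We have $g\cdot1=p_g$, and a ucp map sending $p_g$ to a projection has $p_g$ in its multiplicative domain. Hence a ucp map $\psi$ is a $G$-morphism exactly when $\psi(g\cdot x)=g\cdot\psi(x)$ for all $g$ and $x$. We also have
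\begin{equation}\label{eq:dot}
t\cdot(g\cdot x)=p_t\,(tg\cdot x)\,p_t .
\end{equation}
Indeed, for $r=p_{g^{-1}}p_{(tg)^{-1}}$, axiom (ii) gives $\sigma_g(r)=p_gp_{t^{-1}}$ and $\sigma_{tg}(r)=p_{tg}p_t$. So the left side of \eqref{eq:dot} is $\sigma_t(\sigma_g(rxr))$ and the right side is $\sigma_{tg}(rxr)$, and these agree by axiom (iii).

\subsection{A \texorpdfstring{$G$}{G}-injective system}

Fix a partial $\Cs$-dynamical system $(A,G,\alpha)$, and give $I(A)$ the partial action of Proposition~\ref{prop:extension}. Let $G$ act on $L=\ell^\infty(G,I(A))$ by $(\tau_gf)(t)=f(tg)$, and define a central projection $q\in L$ by $q(t)=p_t$. The restriction of $\tau$ to
\[
M:=qL
\]
is a unital partial action with $g\cdot f=q\tau_g(f)$, that is, $(g\cdot f)(t)=p_tf(tg)$.

\begin{lem}[cf.\ {\cite[Proposition~3.13]{KKS26}}]\label{lem:induce}
Let $(S,G,\sigma)$ be a generalized unital partial $\Cs$-dynamical system, and let $\phi\colon S\to I(A)$ be a ucp map with $\phi(p_g)=p_g$ for all $g$. Then
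\[
\tilde\phi(x)(t):=\phi(t\cdot x)
\]
defines a $G$-morphism $\tilde\phi\colon S\to M$. Every $G$-morphism $\psi\colon S\to M$ has this form, with $\phi(x)=\psi(x)(e)$. The system $M$ is $G$-injective.
\end{lem}

\begin{proof}
Each $p_t$ lies in the multiplicative domain of $\phi$, so $\tilde\phi$ is a ucp map into $M$. By \eqref{eq:dot},
\[
\tilde\phi(g\cdot x)(t)=p_t\,\phi(tg\cdot x)=(g\cdot\tilde\phi(x))(t).
\]
Conversely, a $G$-morphism $\psi$ satisfies $\psi(p_g)(e)=p_g$ and $\psi(x)(t)=(t\cdot\psi(x))(e)=\psi(t\cdot x)(e)$. Finally, to extend $\tilde\phi$ along a $G$-embedding, extend $\phi$ to a ucp map $\phi'$ using injectivity of $I(A)$. Then $\phi'(p_g)=p_g$, and $\tilde{\phi'}$ extends $\tilde\phi$.
\end{proof}

Taking $\phi=\id_{I(A)}$ gives a $G$-morphism
\[
\iota\colon I(A)\to M,\qquad \iota(c)(t)=t\cdot c .
\]
It is a ${}^*$-homomorphism because the $p_g$ are central, and it is faithful because $\iota(c)(e)=c$. In particular it is a $G$-embedding.

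\subsection{Existence and uniqueness}

If $\alpha$ is unital, then $p_g$ is the unit of $A_g$, so the inclusion $A\subseteq I(A)$ is a $G$-embedding. The next theorem therefore contains Theorem~\ref{intro:existence}.

\begin{thm}\label{thm:existence}
There is a unital partial $\Cs$-dynamical system $(D,G,\delta)\supseteq(I(A),G,I(\alpha))$, with the same projections $p_g$, which is an injective envelope of $I(A)$, and also of $A$ if $\alpha$ is unital. In either case, if $(T,\kappa)$ is another injective envelope, then exactly one $G$-isomorphism $D\to T$ extends $\kappa$.
\end{thm}

\begin{proof}
Let $V\subseteq L$ be the closed span of $1$ and the translates of $\iota(I(A))$. By (H3), the identity of $V$ extends to equivariant ucp maps $j\colon I_G(V)\to L$ and $k\colon L\to I_G(V)$. Put $P=jk$. If an equivariant ucp map $\Psi\colon L\to L$ fixes $\iota(I(A))$ pointwise, then it fixes $V$, so $k\Psi j=\id$ by (H3). Hence
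\begin{equation}\label{eq:minimal}
P\Psi P=P.
\end{equation}
In particular $P$ is idempotent. By \cite[Theorem~3.1]{CE77}, the operator system $P(L)$ is a $\Cs$-algebra for the product $P(xy)$, and $\tau$ acts on it by automorphisms. Since $P$ fixes the projection $q=\iota(1)$, we have $P(qf)=qP(f)$ for $f\in L$. Thus $q$ is a central projection of $P(L)$.

Let $\delta$ be the restriction of $\tau$ to $D:=qP(L)=P(M)$. Then $g\cdot d=q\tau_g(d)$ in $D$, just as in $M$. So the inclusion $D\to M$ and its left inverse $P\colon M\to D$ are $G$-morphisms, and $D$ is $G$-injective because $M$ is. The $G$-embedding $\iota\colon I(A)\to D$ is multiplicative because $P$ fixes its range.

We claim that a $G$-morphism $\psi\colon D\to D$ fixing $\iota(A)$ pointwise is the identity. By Lemma~\ref{lem:induce}, $\psi=\tilde\phi$ with $\phi(d)=\psi(d)(e)$. Rigidity of $I(A)$ gives $\phi\iota=\id$, and so $\psi\iota=\iota$. The formula
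\[
\Psi(f)(t)=\phi\bigl(qP(\tau_tf)\bigr)
\]
defines an equivariant ucp map $L\to L$, and $\Psi(d)(t)=\phi(t\cdot d)=\psi(d)(t)$ for $d\in D$. Thus \eqref{eq:minimal} applies and gives $\psi(d)=P\Psi P(d)=d$, as claimed.

Now identify $I(A)$ with its image in $D$. Let $A_0$ be $I(A)$, or $A$ if $\alpha$ is unital. Suppose that $\psi\colon D\to T$ is a $G$-morphism which is completely isometric on $A_0$. Since $D$ is $G$-injective, some $G$-morphism $\chi\colon T\to D$ satisfies $\chi\psi|_{A_0}=\id$. By the claim $\chi\psi=\id_D$, so $\psi$ is completely isometric. Hence $D$ is an injective envelope of $A_0$.

If $(T,\kappa)$ is another one, then $\kappa$ extends to a $G$-morphism $\psi\colon D\to T$. Choose $\chi$ as above. It is onto, and it is a $G$-embedding because $\kappa$ is $G$-essential. So $\psi=\chi^{-1}$ is a $G$-isomorphism. Any other $G$-morphism $\psi'$ extending $\kappa$ also satisfies $\chi\psi'=\id_D$, and therefore equals $\psi$.
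\end{proof}

As in \cite[Definition~5.1]{KKS26}, we put $(I_G(A),G,I_G(\alpha)):=(D,G,\delta)$.

\section{Pseudo-expectations and the ideal intersection property}\label{sec:iip}

Let $(A,G,\alpha)$ be any partial $\Cs$-dynamical system and write $D=I_G(A)$. We work inside $D\cross G$, which contains $A\cross G$ as well as the partial isometries $\nu_g$ of \eqref{eq:nu}. Both directions of Theorem~\ref{intro:main} come from the following proposition.

\begin{prop}\label{prop:key}
Let $\phi\colon D\cross G\to I(A)$ be a ccp map with $\phi|_A=\id_A$. Then there is a conditional expectation $\Phi\colon D\cross G\to D$ with the following properties.
\begin{enumerate}
\item If $\phi$ vanishes on an $(A\cross G)$-bimodule $J\subseteq D\cross G$, then $\Phi$ vanishes on the ideal of $D\cross G$ generated by $J$.
\item If $\phi$ extends $E_A$, then $\Phi=E_D$.
\end{enumerate}
\end{prop}

\begin{proof}
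By Lemma~\ref{lem:basic}(ii), $\phi$ is a conditional expectation onto $I(A)$. Since $\nu_t=p_t\nu_t$, we may define a ucp map
\[
\Theta\colon D\cross G\to M,\qquad \Theta(x)(t)=\phi(\nu_tx\nu_t^*).
\]
For $d\in D$ we have $\nu_td\nu_t^*=t\cdot d$, so $\Theta|_D$ is a $G$-morphism by Lemma~\ref{lem:induce}. It agrees with $\iota$ on $I(A)$, so it is a $G$-embedding by $G$-essentiality. As $D$ is $G$-injective, there is a $G$-morphism $R\colon M\to D$ with $R\circ\Theta|_D=\id_D$. Then $\Phi:=R\circ\Theta$ is a conditional expectation onto $D$, and it vanishes on $\ker\Theta$.

(i) Let $x\in J$ and $g,h\in G$, and put $y=\phi(\nu_gx\nu_h^*)$. For $a\in A_g$ and $b\in A_h$, the elements $a\nu_g$ and $b\nu_h$ lie in $A\cross G$, and so
\[
ayb^*=\phi\bigl((a\nu_g)\,x\,(b\nu_h)^*\bigr)\in\phi(J)=\{0\}.
\]
Lemma~\ref{lem:basic}(i), applied on each side, gives $y=p_gyp_h=0$. Since this holds for all $g$ and $h$, we obtain from \eqref{eq:nu} that
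\[
\Theta(\nu_gx\nu_h^*)(t)=p_t\,\phi(\nu_{tg}\,x\,\nu_{th}^*)\,p_t=0\qquad(t\in G).
\]
Thus $\Phi(\nu_gx\nu_h^*)=0$. Being a $D$-bimodule map, $\Phi$ vanishes on all the elements $(c\nu_g)x(d\nu_h)^*$ with $c,d\in D$. These span a dense subspace of the ideal generated by $J$.

(ii) Let $g\ne e$. For $a\in A_g$ we have $a\phi(\nu_g)=E_A(a\nu_g)=0$, so $\phi(\nu_g)=p_g\phi(\nu_g)=0$ by Lemma~\ref{lem:basic}(i). Since this holds for all $g\neq e$, we obtain from \eqref{eq:nu} that
\[
\Theta(\nu_g)(t)=p_tp_{tg}\,\phi(\nu_{tgt^{-1}})=0\qquad(t\in G).
\]
Hence $\Phi(d\nu_g)=d\,\Phi(\nu_g)=0$ for $d\in D$ and $g\ne e$, which means that $\Phi=E_D$.
\end{proof}

\begin{thm}\label{thm:main}
For any partial $\Cs$-dynamical system $(A,G,\alpha)$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the ideal intersection property holds for $(A,G,\alpha)$;
\item it holds for each partial $\Cs$-dynamical system $(B,G,\beta)$ such that
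\[(A,G,\alpha)\subseteq(B,G,\beta)\subseteq(I_G(A),G,I_G(\alpha));\]
\item it holds for $(I_G(A),G,I_G(\alpha))$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $J$ be an ideal of $B\cross G$ with $J\cap B=\{0\}$. Then $J\cap(A\cross G)$ is an ideal of $A\cross G$ that meets $A$ trivially, so it is zero by (1). The quotient of the $\Cs$-algebra $(A\cross G)+J$ by $J$ is therefore $A\cross G$. Compose the quotient map with $E_A$, and extend the result to a ccp map $\phi\colon D\cross G\to I(A)$. This map extends $E_A$ and kills $J$, so $E_D(J)=\{0\}$ by Proposition~\ref{prop:key}. Since $E_D$ is faithful, $J=\{0\}$.

(2)$\Rightarrow$(3). Take $B=D$.

(3)$\Rightarrow$(1). Let $J$ be an ideal of $A\cross G$ with $J\cap A=\{0\}$. The quotient map $A+J\to A$ extends to a ccp map $\phi\colon D\cross G\to I(A)$. By Proposition~\ref{prop:key}(i), some conditional expectation onto $D$ kills the ideal $K$ of $D\cross G$ generated by $J$. Hence $K\cap D=\{0\}$. By (3) we have $K=\{0\}$, and so $J=\{0\}$.
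\end{proof}

\end{document}
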